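\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\mathop{\mathrm{med}}}
\newcommand{\Rand}{\mathsf{R}}
\newcommand{\Quant}{\mathsf{Q}}
\newcommand{\Tree}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal query bounds for maximum-norm contractions]{Optimal randomized and quantum query bounds for fixed points of maximum-norm contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many evaluations a randomized or quantum algorithm needs in order to find an $\eps$-approximate fixed point of a maximum-norm contraction of the $K$-dimensional cube.  Chen, Li and Yannakakis showed that $O(K \log(1/\eps))$ evaluations suffice, and the known randomized lower bound is smaller by a factor of $\log K$.  We show that $\Omega(K \log(1/\eps))$ evaluations are necessary, even for quantum algorithms, whenever $\eps$ and the distance of the contraction factor from $1$ are at most $2^{-10} K^{-1-\delta}$ for a fixed $\delta > 0$.  Randomized algorithms that make $m$ evaluations at a time still need $\Omega(K \log(1/\eps) / \log^{2}(2m))$ rounds.  For contraction factors within $\eps$ of $1$, the hard maps can be taken to be monotone.  The proof uses the envelopes of a partially-specified Lipschitz function to place exponentially many independent bisection problems inside a single map, in such a way that the relevant ones must be solved one after another.
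\end{abstract}

\maketitle

\section{Introduction and Outline}

\subsection{Introduction}

Dynamic programming, reinforcement learning and the theory of stochastic games all lead to equations $f(x) = x$ in which $f$ is a contraction with respect to the maximum norm.  If $f$ can be evaluated but not otherwise inspected, then the basic measure of difficulty is the number of evaluations, or \emph{queries}, needed to solve the equation.  This paper considers self-maps of the $K$-dimensional cube with Lipschitz constant $\gamma \leq 1$, and the task of finding an \emph{$\eps$-fixed point}, \emph{i.e.}\ a point $x$ with $\| f(x) - x \|_{\infty} \leq \eps$.  In the applications to games, both $\eps$ and $1 - \gamma$ are very small, and simple iteration of $f$ is slow.

Shellman and Sikorski \cite{SS} solved this problem with $O(\log^{K}(1/\eps))$ queries, and Chen, Li and Yannakakis \cite{CLY} reduced the number to $O(K \log(1/\eps))$.  Later work treated other norms \cite{HLSW} and brought the running time down to quasi-polynomial \cite{SF} and polynomial (see \cite{Fea} for an account of the latter result, which is due to OpenAI).  In the other direction, it was recently shown in \cite[Theorem 2]{LB} that randomized algorithms for non-expansive maps need
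\begin{equation}
\label{eq:known}
\Omega \left( \frac{K \log(1/\eps)}{\log K} \right)
\end{equation}
queries when $\eps = O(K^{-1-\delta})$ for some fixed $\delta > 0$.  This is the best randomized lower bound known to us.  It leaves open whether random choices can save a factor of $\log K$ over the algorithm of \cite{CLY}, and it places no limit on quantum algorithms.

This paper shows that neither resource saves more than a constant factor.  For every fixed $\delta > 0$, the randomized and quantum query complexities are both
\begin{equation}
\label{eq:main}
\Theta \big( K \log(1/\eps) \big) \quad \text{whenever $K \geq 4$ and } \max \{ \eps, 1 - \gamma \} \leq 2^{-10} K^{-1-\delta}.
\end{equation}
We obtain matching bounds also when the error is measured by the distance to the fixed point.  The same construction covers monotone contractions \cite{BFGMS}, a class that contains the operators of discounted stochastic games, and shows that parallel queries are of little use.

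A similar logarithmic gap existed for a long time in convex optimization \cite{NY}.  It was closed by Braun, Guzm\'an and Pokutta \cite{BGP}, using functions for which a query reveals little beyond the first incorrect digit of a hidden string.  Such functions have no evident counterpart here: a query returns $K$ numbers, and the Lipschitz condition spreads information about each coordinate of the fixed point over a large cone.  Nor can the answers be improvised as the queries arrive, since a lower bound for randomized algorithms requires the map to be fixed in advance.

Our construction is related to the treatment of partially-observed Lipschitz functions by Sullivan, McKerns, Meyer, Theil, Owhadi and Ortiz \cite{SMMTOO}.  They observe that the data confine the function between two envelopes, that by McShane's theorem \cite{McS} every consistent choice of values between those envelopes is realized, and that a worst-case question about functions thereby becomes a finite problem in which most of the data may be irrelevant.  They use this to compute optimal bounds on failure probabilities.  (Lipschitz extension also appears in \cite{CLY}, where it is used to certify violations of the Lipschitz condition.)  We use similar envelopes to \emph{construct} maps.  If the envelopes meet along walls that divide the domain into cells, then unrelated scenarios can be installed in the different cells, and the result is still one Lipschitz map.  Observations made in a wrong cell then have no bearing on the fixed point, although they look exactly like useful ones.  The following toy problem is the scenario that will be installed.

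\begin{eg}
\label{eg:pair}
Write $[v]_{r}$ for the truncation of $v$ to $[-r, r]$, taken componentwise.  Fix a small $\eta > 0$.  Given a hidden offset $\omega \in [0, \frac12]$ and a hidden sign $d \in \{ \pm 1 \}$, define, for $x = (a, b) \in [-1, 1]^{2}$,
\[
H(x) := \big( \omega + [b + d \eta]_{1/2}, \, [a - \omega + d \eta]_{1/2} \big), \qquad F(x) := x + [H(x) - x]_{\eta}.
\]
The map $F$ is non-expansive.  It moves points towards the line $a - b = \omega$, and along that line to the fixed point $(\omega + d/2, d/2)$.  Unless $\omega$ is within $2 \eta$ of $a - b$ or of $a - [b]_{1/2}$, the value $F(x)$ is independent of $d$ and reveals only how $\omega$ compares with those two numbers.  Thus, the single bit $d$ costs a bisection search of length about $\log(1/\eta)$.

A product of $K/2$ such maps is no harder than one of them, because the searches can run simultaneously.  Instead, we give the $j^{\text{th}}$ copy a separate offset and sign for each of the $2^{j-1}$ possible guesses about the signs of the earlier copies.  An algorithm that works $i$ copies ahead of what it knows is then working on the right search with probability only $2^{-i}$.
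\end{eg}

The device of hiding a direction on a curve that must first be located resembles the herringbone functions used for Tarski fixed points in \cite{EPRY}.  The quantum part of the proof uses the adversary method \cite{Amb, BSS} and the Hilbert-matrix weights introduced for ordered search in \cite{HNS}.

\subsection{Outline}

Section \ref{sec:notation} defines the query models, states the known upper bounds, and collects the facts about envelopes that are needed.

Section \ref{sec:reduction} constructs the hard maps, and shows that finding their approximate fixed points solves a finite search problem on a binary tree.

Section \ref{sec:tree} proves randomized and quantum lower bounds for the tree problem.

Section \ref{sec:main} combines these results to prove the main theorem, Theorem \ref{thm:main}, and deduces \eqref{eq:main}.

Section \ref{sec:remarks} describes the limits of the results.

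\section{Review and Notation}
\label{sec:notation}

\subsection{Notation}

On Euclidean spaces, $\| \cdot \|$ is the maximum norm and $B(y, r)$ is the closed ball.  A map is \emph{short} if it has Lipschitz constant $1$, and \emph{monotone} if it preserves the componentwise order.  The median of three numbers is denoted by $\med$, so that $[v]_{r} = \med(-r, v, r)$.  A vector-valued map is $\gamma$-Lipschitz if, and only if, each of its components is.  Maxima, minima and medians of finitely many $\gamma$-Lipschitz real functions are $\gamma$-Lipschitz, and these operations also preserve monotonicity.  Logarithms are natural unless a base is shown.

\subsection{Problem Formulation}

An algorithm is given $K$, $\gamma \in (0, 1]$, $\eps > 0$, and access to an unknown $\gamma$-Lipschitz map $f \colon [-1, 1]^{K} \to [-1, 1]^{K}$.  For every such $f$, it must output an $\eps$-fixed point with probability at least $2/3$.  Computation between queries is free, and costs are counted in the worst case.  There are three quantities of interest:
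\begin{enumerate}
\item $\Rand(K, \gamma, \eps)$ is the least number of queries made by a randomized algorithm, where a query at $x$ returns the exact value $f(x)$.
\item $\Rand_{m}(K, \gamma, \eps)$ is the least number of rounds used by a randomized algorithm that may make $m$ simultaneous queries in each round.  Thus $\Rand = \Rand_{1}$.
\item $\Quant(K, \gamma, \eps)$ is the least number of queries made by a quantum algorithm.  Such an algorithm may make classical queries and may also, at the cost of one query, apply the unitary map
\[
| x \rangle | \xi \rangle \mapsto | x \rangle | \xi \oplus e(x, f(x)) \rangle.
\]
Here $x$ ranges over any finite subset of the cube, and $e$ is any function with values in the bit strings of a fixed length; both are chosen by the algorithm.  Thus $\Quant \leq \Rand$.
\end{enumerate}

The following upper bounds are stated in \cite{CLY} for $[0, 1]^{K}$, which differs from our cube only by scaling.

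\begin{thm}[Chen--Li--Yannakakis \cite{CLY}]
\label{thm:CLY}
Let $0 < \eps \leq \frac12$.  A deterministic algorithm finds an $\eps$-fixed point of any short self-map of $[-1, 1]^{K}$ with $O(K \log \frac{1}{\eps})$ queries.  If the map is $\gamma$-Lipschitz with $\gamma < 1$, then a point within distance $\eps$ of its fixed point can be found with $O(K \log \frac{1}{\eps (1 - \gamma)})$ queries.
\end{thm}

\subsection{Envelopes of Partially-Defined Functions}

Let $G$ be a $\gamma$-Lipschitz real function on a subset $\mathcal{O}$ of a normed space.  By McShane's theorem \cite{McS}, the least and greatest $\gamma$-Lipschitz extensions of $G$ are the envelopes
\begin{equation}
\label{eq:envelopes}
Y^{-}(x) = \sup_{o \in \mathcal{O}} \big( G(o) - \gamma \| x - o \| \big), \qquad Y^{+}(x) = \inf_{o \in \mathcal{O}} \big( G(o) + \gamma \| x - o \| \big);
\end{equation}
\emph{cf.}\ \cite[\S3.2]{SMMTOO}.  Hence, any $\gamma$-Lipschitz $g$ can be made to fit the data by replacing it with $\med(Y^{-}, g, Y^{+})$.  This operation is used twice below, with explicit envelopes.  We also need the following consequence of constant data on a ball.

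\begin{lem}
\label{lem:plateau}
If $f \colon \R^{K} \to \R^{K}$ is short and $f \equiv y$ on $B(y, r)$, then
\[
\| f(x) - x \| < r \iff \| x - y \| < r.
\]
\end{lem}

\begin{proof}
On $B(y, r)$ the two norms are equal.  If $x \notin B(y, r)$, then $x$ is at distance $\| x - y \| - r$ from the ball.  Hence $\| f(x) - y \| \leq \| x - y \| - r$, and so $\| f(x) - x \| \geq r$.
\end{proof}

\section{Reduction to a Finite Search Problem}
\label{sec:reduction}

\subsection{The Tree Problem}

Let $N \geq 1$ and $M \geq 2$ be integers.  For $j \in \{ 1, \dots, N \}$, a \emph{node of level $j$} is a string $\tau \in \{ \pm 1 \}^{j-1}$.  A \emph{leaf} is a string $\sigma \in \{ \pm 1 \}^{N}$, and the nodes \emph{on} $\sigma$ are its prefixes $\sigma_{<j} := (\sigma_{1}, \dots, \sigma_{j-1})$.  A \emph{labelling} $z$ assigns to each node $\tau$ a pair
\[
(w_{\tau}, d_{\tau}) \in \{ 0, \dots, M - 1 \} \times \{ \pm 1 \}.
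\]
The \emph{true leaf} $\ell = \ell(z)$ is reached by following the signs from the root, \emph{i.e.}\ $\ell_{j} := d_{\ell_{<j}}$.  The nodes on $\ell$ are called \emph{true}.

A \emph{probe} consists of a leaf $\sigma$ and thresholds $t_{1}, \dots, t_{N} \in \{ 0, \dots, M - 1 \}$.  It returns one reply for every level $j$.  With $\tau = \sigma_{<j}$, the reply is
\[
\text{``$<$'' if } w_{\tau} < t_{j}, \qquad \text{``$>$'' if } w_{\tau} > t_{j}, \qquad d_{\tau} \text{ if } w_{\tau} = t_{j}.
\]
The problem $\Tree(N, M)$ is to find $\ell(z)$ by probing an unknown labelling $z$, with success probability at least $2/3$ for every $z$.  A quantum probe adds the replies, encoded as two-bit strings, to $N$ answer registers modulo $2$.

\subsection{A Single Scale}

Fix integers $n \geq 1$ and $M \geq 2$, and set
\begin{equation}
\label{eq:parameters}
\eta := \frac{1}{8 n M}, \qquad \rho_{j} := 1 - \frac{j}{2 n} \quad \text{for $j \in \{ 0, \dots, n \}$.}
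\end{equation}
Then $\rho_{j} \geq \frac12$, $\rho_{j} \in 4 \eta \Z$, and $\rho_{j-1} - \rho_{j} = 4 \eta M$.  Write the coordinates of $x \in \R^{4 n}$ as $a_{j}^{s}$ and $b_{j}^{s}$, where $j \in \{ 1, \dots, n \}$ and $s = \pm 1$.  Each level will carry two copies of Example \ref{eg:pair} with opposite signs; the second copy serves to make the map monotone.

A point $x$ selects a leaf $\sigma(x) \in \{ \pm 1 \}^{n}$ by the rule that $\sigma_{j}(x) = +1$ if, and only if, $b_{j}^{+} \geq b_{j}^{-}$.  Define
\[
Y_{j}^{-}(x) := \max_{i < j} \min \{ b_{i}^{+}, b_{i}^{-} \}, \qquad Y_{j}^{+}(x) := \min_{i < j} \max \{ b_{i}^{+}, b_{i}^{-} \},
\]
with $Y_{1}^{\pm} := \pm \infty$.  Where $b_{i}^{-} = - b_{i}^{+}$ for all $i$, these functions equal $\pm \min_{i < j} | b_{i}^{+} |$.  On that subspace they are therefore the envelopes \eqref{eq:envelopes} for a short function that vanishes on the walls $\{ b_{i}^{+} = 0 \}$, $i < j$.

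\begin{lem}[Gluing]
\label{lem:glue}
For each node $\tau$ of level $j$, let $g_{\tau} \colon \R^{4 n} \to \R$ be short and monotone.  Then so is
\[
\langle g \rangle_{j}(x) := \max \Big\{ Y_{j}^{-}(x), \, \min \big\{ g_{\sigma(x)_{<j}}(x), \, Y_{j}^{+}(x) \big\} \Big\}.
\]
\end{lem}

\begin{proof}
It is enough to show that
\[
\langle g \rangle_{j}(x) = \max \Big\{ Y_{j}^{-}(x), \, \max_{\tau} \min \big\{ g_{\tau}(x), b_{1}^{\tau_{1}}, \dots, b_{j-1}^{\tau_{j-1}} \big\} \Big\}.
\]
For $\tau = \sigma(x)_{<j}$, we have $\min_{i < j} b_{i}^{\tau_{i}} = Y_{j}^{+}(x)$.  For any other $\tau$, some $i < j$ has $b_{i}^{\tau_{i}} = \min \{ b_{i}^{+}, b_{i}^{-} \} \leq Y_{j}^{-}(x)$, and so the term for $\tau$ does not affect the maximum.
\end{proof}

Now let $z$ be a labelling for $\Tree(n, M)$.  For a node $\tau$ of level $j$ and $s = \pm 1$, define the short monotone functions
\[
A_{\tau}^{s}(x) := 4 \eta w_{\tau} + [b_{j}^{s} + s d_{\tau} \eta]_{\rho_{j}}, \qquad B_{\tau}^{s}(x) := [a_{j}^{s} - 4 \eta w_{\tau} + s d_{\tau} \eta]_{\rho_{j}}.
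\]
They satisfy
\begin{equation}
\label{eq:size}
| A_{\tau}^{s} |, \, | B_{\tau}^{s} | \leq \rho_{j} + 4 \eta (M - 1) = \rho_{j-1} - 4 \eta.
\end{equation}
Let $H_{z} \colon \R^{4 n} \to \R^{4 n}$ have $a_{j}^{s}$-component $\langle A^{s} \rangle_{j}$ and $b_{j}^{s}$-component $\langle B^{s} \rangle_{j}$, and define, componentwise,
\[
F_{z}(x) := \med \big( x - \eta, \, H_{z}(x), \, x + \eta \big).
\]
Finally, with $\ell = \ell(z)$, let $y_{z}$ be the point with coordinates
\[
a_{j}^{s} = 4 \eta w_{\ell_{<j}} + s \ell_{j} \rho_{j}, \qquad b_{j}^{s} = s \ell_{j} \rho_{j}.
\]
Note that $y_{z} \in (4 \eta \Z)^{4 n}$ and $\| y_{z} \| \leq 1 - 4 \eta$.

\begin{prop}
\label{prop:stage}
The map $F_{z}$ is short and monotone, and maps $[-1, 1]^{4 n}$ into itself.  Furthermore:
\begin{enumerate}
\item if $\| x - y_{z} \| < \frac12$, then $\sigma(x) = \ell(z)$;
\item $F_{z} \equiv y_{z}$ on $B(y_{z}, \eta)$;
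\item for each $x \in \R^{4 n}$ there are four probes, which have leaf $\sigma(x)$ and do not depend on $z$, such that $x$ and the replies determine $F_{z}(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:glue}, $H_{z}$ is short and monotone, and hence so is $F_{z}$.  If $x$ lies in the cube, then so does $H_{z}(x)$, by \eqref{eq:size}.  Each component of $F_{z}(x)$ lies between those of $x$ and $H_{z}(x)$, and so $F_{z}(x)$ lies in the cube as well.

If $\| x - y_{z} \| < \frac12$, then $b_{j}^{\ell_{j}} > 0 > b_{j}^{-\ell_{j}}$ for every $j$, since $\rho_{j} \geq \frac12$.  This proves (1).

For (2), let $x \in B(y_{z}, \eta)$.  By (1), the node selected at level $j$ is $\tau = \ell_{<j}$, and $d_{\tau} = \ell_{j}$.  Both $b_{j}^{s}$ and $a_{j}^{s} - 4 \eta w_{\tau}$ are within $\eta$ of $s \ell_{j} \rho_{j}$.  Hence, the truncations in $A_{\tau}^{s}(x)$ and $B_{\tau}^{s}(x)$ both equal $s \ell_{j} \rho_{j}$, so that $A_{\tau}^{s}(x)$ and $B_{\tau}^{s}(x)$ are the corresponding coordinates of $y_{z}$.  Also, $Y_{j}^{+}(x) \geq \rho_{j-1} - \eta$ and $Y_{j}^{-}(x) \leq - \rho_{j-1} + \eta$, so by \eqref{eq:size} the gluing does not alter these values.  Therefore $H_{z}(x) = y_{z}$, and so $F_{z}(x) = y_{z}$.

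For (3), we use one probe for each of the four types of coordinate $a^{+}$, $a^{-}$, $b^{+}$, $b^{-}$.  Fix $x$, $j$ and $s$, and let $\xi$ be the coordinate $a_{j}^{s}$ or $b_{j}^{s}$.  Put $\tau := \sigma(x)_{<j}$ and $\omega := 4 \eta w_{\tau}$, and define
\begin{align*}
v &:= \omega + [b_{j}^{s} + s d_{\tau} \eta]_{\rho_{j}}, & u &:= a_{j}^{s} - [b_{j}^{s}]_{\rho_{j}} && \text{if $\xi$ is $a_{j}^{s}$;} \\
v &:= a_{j}^{s} - \omega + s d_{\tau} \eta, & u &:= a_{j}^{s} - b_{j}^{s} && \text{if $\xi$ is $b_{j}^{s}$.}
\end{align*}
The $\xi$-component of $H_{z}(x)$ is formed by taking maxima and minima of $v$ and of numbers that do not depend on $z$.  The function $\med(\xi - \eta, \cdot, \xi + \eta)$ is non-decreasing, and so commutes with maxima and minima.  Hence, it suffices to determine $\med(\xi - \eta, v, \xi + \eta)$.

Choose the threshold $t_{j} \in \{ 0, \dots, M - 1 \}$ so that $4 \eta t_{j}$ is as close as possible to $u$; this choice depends only on $x$.  If $w_{\tau} = t_{j}$, then the reply reveals $w_{\tau}$ and $d_{\tau}$, and hence $v$.  If $w_{\tau} > t_{j}$, then $\omega - u \geq 2 \eta$, and if $w_{\tau} < t_{j}$, then $\omega - u \leq - 2 \eta$.  Now $v - \xi$ is within $\eta$ of $\omega - u$ when $\xi$ is $a_{j}^{s}$, and within $\eta$ of $u - \omega$ when $\xi$ is $b_{j}^{s}$.  So, if $w_{\tau} \neq t_{j}$, then the median equals $\xi \pm \eta$, with a sign that is determined by the reply.
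\end{proof}

\subsection{Finite Reduction Theorem}

The ball on which $F_{z}$ is constant leaves room both to make the map a strict contraction and to insert a smaller copy of the whole construction.

\begin{thm}[Finite reduction]
\label{thm:reduction}
Let $\eta$ be as in \eqref{eq:parameters}, let $\theta := \eta / 8$, and suppose that $1 - \eta/2 \leq \gamma \leq 1$.  Let $L \geq 1$.  To each $x \in \R^{4 n}$ one can assign four probes for $\Tree(n L, M)$ with a common leaf $\Sigma(x)$, and to each labelling $z$ a $\gamma$-Lipschitz map $f_{z} \colon \R^{4 n} \to \R^{4 n}$ and a point $x_{z}^{\ast}$, such that:
\begin{enumerate}
\item $f_{z}$ maps $[-1, 1]^{4 n}$ into itself, and $B(x_{z}^{\ast}, \theta^{L}) \subseteq [-1, 1]^{4 n}$;
\item on $B(x_{z}^{\ast}, \theta^{L})$, $f_{z} \equiv x_{z}^{\ast}$ and $\Sigma \equiv \ell(z)$;
\item $x$ and the replies to its four probes determine $f_{z}(x)$.
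\end{enumerate}
If $L = 1$, then $f_{z}$ is monotone and $x_{z}^{\ast} = y_{z}$.
\end{thm}

\begin{proof}
The proof is by induction, starting from $L = 0$.  In that case the tree and the probes are empty, and (1)--(3) hold with $f \equiv 0$ and $x^{\ast} = 0$.

Let $L \geq 1$.  Let $F$, $y$ and $\ell' \in \{ \pm 1 \}^{n}$ be the map, the point and the true leaf associated to the first $n$ levels of $z$.  Let $z'$ be the labelling of the subtree below $\ell'$, so that $\ell(z)$ is $\ell'$ followed by $\ell(z')$.  Put $G(x) := F(\gamma x)$ and $\mathcal{B} := B(y, \eta/2)$.  For $x \in \mathcal{B}$,
\[
\| \gamma x - y \| \leq \gamma \| x - y \| + (1 - \gamma) \| y \| \leq \eta.
\]
Hence, by Proposition \ref{prop:stage}, $G(x) = y$ and $\sigma(\gamma x) = \ell'$ on $\mathcal{B}$.  Inside $\mathcal{B}$, the envelopes \eqref{eq:envelopes} of the data $G|_{\partial \mathcal{B}}$ are $y \pm \psi$, where $\psi(x) := \gamma (\eta/2 - \| x - y \|)$.  Define
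\[
f_{z}(x) := \begin{cases}
y + \big[ \theta f_{z'} \big( (x - y) / \theta \big) \big]_{\psi(x)}, & \text{if $x \in \mathcal{B}$,} \\
G(x), & \text{otherwise,}
\end{cases}
\qquad x_{z}^{\ast} := y + \theta x_{z'}^{\ast}.
\]
The first formula is $\gamma$-Lipschitz on $\mathcal{B}$, the second is $\gamma$-Lipschitz everywhere, and they agree on $\partial \mathcal{B}$.  A segment from $\mathcal{B}$ to its complement meets $\partial \mathcal{B}$, and so $f_{z}$ is $\gamma$-Lipschitz.  If $L = 1$, then $f_{z} = G$, which is monotone.

We have $f_{z}(\mathcal{B}) \subseteq \mathcal{B} \subseteq [-1, 1]^{4 n}$, and $G$ preserves the cube.  Also,
\[
B(x_{z}^{\ast}, \theta^{L}) = y + \theta B(x_{z'}^{\ast}, \theta^{L-1}) \subseteq B(y, \theta) \subseteq \mathcal{B}.
\]
This proves (1).  On $B(y, \theta)$ we have $\psi \geq 3 \gamma \theta \geq \theta$, and $f_{z'}$ preserves the cube, so the truncation has no effect there.  It follows that $f_{z} \equiv x_{z}^{\ast}$ on $B(x_{z}^{\ast}, \theta^{L})$.

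Let $r(x)$ be a nearest point of $(4 \eta \Z)^{4 n}$ to $x$.  On the first $n$ levels, let the probes of $x$ be those that Proposition \ref{prop:stage} assigns to $\gamma x$.  On the other levels, let them be those that the inductive hypothesis assigns to $(x - r(x)) / \theta$.  These probes do not depend on $z$.  If $x \in \mathcal{B}$, then $r(x) = y$ and the probes pass through $\ell'$.  Their remaining parts are then the probes of $(x - y)/\theta$, applied to $z'$.  In particular, $\Sigma \equiv \ell(z)$ on $B(x_{z}^{\ast}, \theta^{L})$, which completes the proof of (2).

Finally, the replies on the first $n$ levels determine $G(x)$.  If $\| G(x) - x \| \geq \eta/2$, then $\| x - y \| \geq \eta/2$ by Lemma \ref{lem:plateau}, and so $f_{z}(x) = G(x)$.  Otherwise, $x \in \mathcal{B}$ and $y = G(x)$, and the remaining replies determine $f_{z'}((x - y)/\theta)$ and hence $f_{z}(x)$.  This proves (3).
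\end{proof}

\section{Lower Bounds for the Tree Problem}
\label{sec:tree}

\subsection{Randomized Algorithms}

A probe advances $N$ bisection searches at once.  The next proof shows that, on average, at most two of the unfinished ones belong to true nodes.

\begin{thm}[Randomized lower bound]
\label{thm:randomized}
Let $M \geq 12$.  If a randomized algorithm solves $\Tree(N, M)$ in $T$ rounds of $m$ probes each, then
\[
T \geq \frac{N \log(M / 12)}{12 \, (3 + \log_{2} m) \log(m + 1)}.
\]
\end{thm}

\begin{proof}
Let the labelling be uniformly random.  By averaging, we may assume that the algorithm is deterministic and succeeds with probability at least $2/3$.  Call a node \emph{solved} once a reply has revealed its sign.  Conditionally on all replies so far, the signs of the unsolved nodes are independent and uniform.  Say that a round \emph{works on} $\tau$ if $\tau$ is unsolved at the start of the round and lies on the leaf of one of its probes.  Let $X$ be the number of pairs consisting of a round and a true node on which it works.

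Fix a round, and condition on the earlier replies.  If the leaf $\sigma$ of a probe has at least $i$ unsolved true nodes on it, then the signs of the first $i - 1$ unsolved nodes on $\sigma$ all agree with $\sigma$.  This has probability at most $2^{1-i}$.  The true nodes on any leaf form an initial segment of the nodes on $\ell$, and so the number of true nodes on which the round works is the largest of the $m$ numbers for its individual probes.  Hence
\begin{equation}
\label{eq:work}
\E[X] \leq T \sum_{i \geq 1} \min \{ 1, m 2^{1-i} \} \leq T (3 + \log_{2} m).
\end{equation}

Let $U$ be the number of unsolved nodes on the output leaf when the algorithm stops.  Given the replies, the output is correct with probability at most $2^{-U}$.  When it is correct, $N - U$ true nodes are solved.  The expected number of solved true nodes is therefore at least
\[
\tfrac{2}{3} N - \E[U 2^{-U}] \geq \tfrac{2}{3} N - \tfrac{1}{2} \geq \tfrac{1}{6} N.
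\]

Now fix a node $\tau$, and condition on the whole labelling except for $w_{\tau}$.  This determines whether $\tau$ is true, and leaves $w_{\tau}$ uniform.  Given the earlier replies, a round that works on $\tau$ solves it for at most $m$ values of $w_{\tau}$, and otherwise has at most $m + 1$ outcomes.  By induction on $h$, at most $(m + 1)^{h} - 1$ values of $w_{\tau}$ allow $\tau$ to be solved within the first $h$ rounds that work on it.  Take $h := \lfloor \log(M/12) / \log(m + 1) \rfloor$.  There are always $N$ true nodes, and so the expected number of true nodes that are solved this quickly is at most $N/12$.  Hence $\E[X] \geq (h + 1) N / 12$, and comparison with \eqref{eq:work} completes the proof.
\end{proof}

\subsection{Quantum Algorithms}

In this subsection, $\| \cdot \|$ denotes Hilbert space and operator norms, and $[X, Y] := X Y - Y X$.  Let
\[
\mathcal{H} := \bigotimes_{\text{nodes } \tau} \big( \mathbb{C}^{M} \otimes \mathbb{C}^{2} \big)
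\]
have the labellings $| z \rangle$ as an orthonormal basis, and let $\Phi \in \mathcal{H}$ be their uniform superposition.  Operators on $\mathcal{H}$ are extended by the identity to any other registers.  A fixed probe $q = (\sigma, t)$ acts on $\mathcal{H}$ and the answer registers as a unitary operator $O_{q} = O_{1} \cdots O_{N}$, where $O_{j}$ involves only the node $\sigma_{<j}$ and the $j^{\text{th}}$ answer register.

Let $h_{M} := \sum_{r = 1}^{M - 1} 1/r \geq \log M$, and let $R$ be the $M \times M$ matrix with zero diagonal and
\[
R_{w w'} := \frac{1}{2 h_{M}} \left( \frac{1}{| w - w' |} + \frac{1}{M - | w - w' |} \right) \quad \text{for $w \neq w'$.}
\]
This matrix is symmetric and circulant, and its rows sum to $1$.  Hence $\| R \| = 1$, and $R$ fixes constant vectors.  For $s = \pm 1$, let $D_{\tau}^{s}$ be the projection onto the labellings with $d_{\tau} = s$, and let $S_{\tau}^{s}$ act on the factor $\tau$ of $\mathcal{H}$ as
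\[
\tfrac{1}{2} \, R \otimes \big( | {+1} \rangle + | {-1} \rangle \big) \langle s |.
\]
Each $D_{\tau}^{s}$ commutes with every $O_{q}$, and
\begin{equation}
\label{eq:S}
\| S_{\tau}^{s} \| = 2^{-1/2}, \qquad S_{\tau}^{s} = S_{\tau}^{s} D_{\tau}^{s}, \qquad S_{\tau}^{s} \Phi = \tfrac{1}{2} \Phi.
\end{equation}

\begin{lem}
\label{lem:node}
Let $\kappa := 24 \pi / \log M$.  Then $\| [S_{\tau}^{s}, O_{q}] \| \leq 2^{-1/2} \kappa$ for all $\tau$, $s$ and $q$.
\end{lem}

\begin{proof}
The commutator vanishes unless $\tau = \sigma_{<j}$ for some $j$, in which case it has the same norm as $[S_{\tau}^{s}, O_{j}]$.  Write $O_{j} = \sum_{c} C_{c} \otimes U_{c}$, where $c$ runs over the four possible replies, $C_{c}$ projects onto the labels that give reply $c$, and $U_{c}$ is unitary.  Then
\[
[S_{\tau}^{s}, O_{j}] = \sum_{c \neq c'} C_{c} S_{\tau}^{s} C_{c'} \otimes (U_{c'} - U_{c}).
\]
There are twelve terms, so it suffices to show that $\| C_{c} S_{\tau}^{s} C_{c'} \| \leq 2^{-1/2} \pi / h_{M}$.  For this, it is enough to bound the corresponding block of $R$ by $\pi / h_{M}$.

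If $c$ or $c'$ is a sign, then the block is part of one row or column of $R$.  Its norm is at most $h_{M}^{-1} (\sum_{r \geq 1} r^{-2})^{1/2} \leq \pi / h_{M}$.  Otherwise, up to transposition, the block is indexed by $w < t_{j} < w'$.  By Hilbert's inequality \cite[Ch.~IX]{HLP}, the matrix $(1 / (i + i' - 1))_{i, i' \geq 1}$ has norm $\pi$.  The non-negative matrices $(1 / (w' - w))$ and $(1 / (M - w' + w))$ are bounded entrywise by submatrices of it: take $(i, i') = (t_{j} - w, w' - t_{j})$ for the first, and $(i, i') = (w + 1, M - w')$ for the second.  Hence the block has norm at most $2 \pi / (2 h_{M})$.
\end{proof}

We now combine these operators along the tree.  Put $W_{\lambda} := I$ for each leaf $\lambda$, and for each node $\tau$ define recursively
\[
W_{\tau} := \sum_{s = \pm 1} S_{\tau}^{s} W_{\tau s},
\]
where $\tau s$ is $\tau$ followed by $s$.  The operator $W_{\tau}$ involves only $\tau$ and its descendants.  For a node or leaf $\tau$, let $P_{\tau} := \prod_{i} D_{\tau_{<i}}^{\tau_{i}}$ be the projection onto the labellings for which $\tau$ is true.  It involves only the strict ancestors of $\tau$, and so commutes with $W_{\tau}$.  Set
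\[
\Gamma_{j} := \sum_{\tau \text{ of level } j} P_{\tau} W_{\tau}^{\ast} W_{\tau} P_{\tau}, \qquad \Gamma := \sum_{j = 1}^{N} \Gamma_{j}.
\]
Informally, $\Gamma_{j}$ tests whether the true nodes from level $j$ onwards are still unknown.

\begin{lem}
\label{lem:adversary}
For every level $j$, leaf $\lambda$ and probe $q$:
\begin{enumerate}
\item $0 \leq \Gamma_{j} \leq I$ and $\langle \Phi, \Gamma_{j} \Phi \rangle = 1$;
\item $\| P_{\lambda} \Gamma_{j} P_{\lambda} \| \leq \frac12$;
\item $\| [\Gamma, O_{q}] \| \leq 80 \kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:S},
\begin{equation}
\label{eq:WD}
W_{\tau} D_{\tau}^{s} = S_{\tau}^{s} W_{\tau s}.
\end{equation}
If both children of $\tau$ have $\| W_{\tau s} \| \leq 1$, then $\| W_{\tau} \phi \| \leq 2^{-1/2} \sum_{s} \| D_{\tau}^{s} \phi \| \leq \| \phi \|$ for every $\phi$.  By induction, $\| W_{\tau} \| \leq 1$ for all $\tau$.  Similarly, $W_{\tau} \Phi = \Phi$.  The projections $P_{\tau}$ of a given level are mutually orthogonal and sum to $I$, and (1) follows.

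For (2), let $\tau = \lambda_{<j}$.  Then $P_{\lambda} \Gamma_{j} P_{\lambda} = (W_{\tau} P_{\lambda})^{\ast} (W_{\tau} P_{\lambda})$ and $P_{\lambda} = D_{\tau}^{\lambda_{j}} P_{\lambda}$.  By \eqref{eq:WD}, $\| W_{\tau} P_{\lambda} \| \leq 2^{-1/2}$.

For (3), let $q = (\sigma, t)$.  If $\tau$ is not on $\sigma$, then neither are its descendants, and so $W_{\tau}$ and $W_{\tau}^{\ast}$ commute with $O_{q}$.  Thus, only the nodes $\sigma_{<j}$ contribute to $[\Gamma, O_{q}]$.  For $i \leq N$, let $\nu_{i}$ be $\sigma_{<i}$ followed by $- \sigma_{i}$, and put $E_{i} := P_{\nu_{i}}$.  Put $E_{N+1} := P_{\sigma}$.  These projections record where the true leaf first departs from $\sigma$.  They are mutually orthogonal, they commute with $O_{q}$, and $P_{\sigma_{<j}} = \sum_{i \geq j} E_{i}$.  With $V_{j, r} := W_{\sigma_{<j}} E_{j + r}$ for $0 \leq r \leq N + 1 - j$, and $V_{j, r} := 0$ for larger $r$, it follows that
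\begin{equation}
\label{eq:expansion}
[\Gamma, O_{q}] = \sum_{r, r' \geq 0} \sum_{j = 1}^{N} [V_{j, r'}^{\ast} V_{j, r}, O_{q}].
\end{equation}

If $i = j + r \leq N$, then repeated use of \eqref{eq:WD} gives
\[
V_{j, r} = S_{\sigma_{<j}}^{\sigma_{j}} \cdots S_{\sigma_{<i-1}}^{\sigma_{i-1}} \, S_{\sigma_{<i}}^{- \sigma_{i}} W_{\nu_{i}} \, E_{i}.
\]
If $i = N + 1$, then the same formula holds without the factor $S_{\sigma_{<i}}^{- \sigma_{i}} W_{\nu_{i}}$.  Thus, $V_{j, r}$ is a product of $r$ or $r + 1$ of the operators $S$, and of operators of norm at most $1$ that commute with $O_{q}$.  By \eqref{eq:S}, Lemma \ref{lem:node} and the product rule for commutators,
\[
\| V_{j, r} \| \leq 2^{-r/2}, \qquad \| [V_{j, r}, O_{q}] \| \leq (r + 1) 2^{-r/2} \kappa.
\]
Since $O_{q}$ is unitary, $V_{j, r}^{\ast}$ obeys the same bounds.  Hence, each term of \eqref{eq:expansion} has norm at most $(r + r' + 2) 2^{-(r + r')/2} \kappa$.

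For fixed $r$ and $r'$, the $j^{\text{th}}$ term is unchanged when multiplied by $E_{j + r'}$ on the left and by $E_{j + r}$ on the right.  Terms with different $j$ therefore have orthogonal domains and orthogonal ranges, and the norm of their sum is the largest of their norms.  Consequently,
\[
\| [\Gamma, O_{q}] \| \leq \kappa \sum_{r, r' \geq 0} (r + r' + 2) 2^{-(r + r')/2} = \frac{2 \kappa}{(1 - 2^{-1/2})^{3}} \leq 80 \kappa. \qedhere
\]
\end{proof}

\begin{thm}[Quantum lower bound]
\label{thm:quantum}
Every quantum algorithm for $\Tree(N, M)$ makes $\Omega(N \log M)$ probes, where the implied constant is absolute.
\end{thm}

\begin{proof}
Repeat the algorithm a bounded number of times and take a majority vote, then fix any classical randomness and defer all measurements.  This gives a unitary algorithm whose error on a uniformly random labelling is at most $1/100$.  It suffices to bound its number of probes, $T$.

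Run this algorithm with the labelling held in the register $\mathcal{H}$, initially in the state $\Phi$, and follow the quantity $\langle \Psi, \Gamma \Psi \rangle$, where $\Psi$ is the joint state.  Its initial value is $N$, by Lemma \ref{lem:adversary}(1).  Operations other than probes do not act on $\mathcal{H}$, and so do not change it.  A probe is the unitary operator $\sum_{q} | q \rangle \langle q | \otimes O_{q}$, and so changes it by at most $80 \kappa$, by Lemma \ref{lem:adversary}(3).

Now let $\Psi$ be the final state.  Let $Q_{\lambda}$ be the projection onto the output $\lambda$, and put $\Pi := \sum_{\lambda} P_{\lambda} \otimes Q_{\lambda}$.  The error bound says that $\| (I - \Pi) \Psi \| \leq \frac{1}{10}$.  Since the $Q_{\lambda}$ are mutually orthogonal, Lemma \ref{lem:adversary}(2) gives $\| \Pi \Gamma_{j} \Pi \| \leq \frac12$.  Hence
\[
\langle \Psi, \Gamma_{j} \Psi \rangle \leq \Big( \| \Gamma_{j}^{1/2} \Pi \Psi \| + \| \Gamma_{j}^{1/2} (I - \Pi) \Psi \| \Big)^{2} \leq \big( 2^{-1/2} + \tfrac{1}{10} \big)^{2} \leq \tfrac{2}{3}.
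\]
Summing over $j$ shows that $80 \kappa T \geq N/3$, \emph{i.e.}\ $T \geq N \log M / (5760 \pi)$.
\end{proof}

\section{Optimal Bounds on Query Complexity}
\label{sec:main}

It remains to choose the parameters of Theorem \ref{thm:reduction}.

\begin{thm}[Lower bounds for fixed points]
\label{thm:main}
There is an absolute constant $c > 0$ with the following property.  Let $K \geq 4$, suppose that $\beta := \max \{ \eps, 1 - \gamma \} \leq 2^{-10} / K$, and put
\[
\Lambda := K \log(1/\eps) \cdot \frac{\log(1 / (K \beta))}{\log(1 / \beta)}.
\]
Then, for every $m \geq 1$,
\[
\Quant(K, \gamma, \eps) \geq c \Lambda \qquad \text{and} \qquad \Rand_{m}(K, \gamma, \eps) \geq \frac{c \Lambda}{\log^{2}(2 m)}.
\]
For algorithms that need only succeed on monotone maps, the same bounds hold with $K \log(1 / (K \beta))$ in place of $\Lambda$.  These two quantities are equal when $1 - \gamma \leq \eps$.
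\end{thm}

\begin{proof}
Set
\[
n := \left\lfloor \frac{K}{4} \right\rfloor, \qquad M := \left\lfloor \frac{1}{32 K \beta} \right\rfloor \geq 32, \qquad L := \left\lfloor \frac{\log(1/\eps)}{\log(1/\beta)} \right\rfloor \geq 1.
\]
Then $\eta \geq 1 / (2 K M) \geq 16 \beta$.  Hence $1 - \gamma \leq \eta / 2$, so that Theorem \ref{thm:reduction} applies, and $\theta^{L} > \beta^{L} \geq \eps$.  Regard $f_{z}$ as a self-map of $[-1, 1]^{K}$ by ignoring the last $K - 4 n$ coordinates of the argument and setting those of the value to zero.

Apply a fixed point algorithm to $f_{z}$.  By Theorem \ref{thm:reduction}(3), a classical query can be simulated by four simultaneous probes.  A quantum query can be simulated by eight probes: four to compute the replies, and four to erase them after use.  If the output is an $\eps$-fixed point, and $x$ consists of its first $4 n$ coordinates, then $\| x - x_{z}^{\ast} \| < \theta^{L}$ by Lemma \ref{lem:plateau}.  By Theorem \ref{thm:reduction}(2), $\Sigma(x) = \ell(z)$.  The algorithm therefore solves $\Tree(n L, M)$.

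We have $n \geq K / 7$ and $L \geq \frac12 \log(1/\eps) / \log(1/\beta)$.  Also, since $1 / (K \beta) \geq 2^{10}$,
\[
\log \frac{M}{12} \geq \log \frac{1}{2^{9} K \beta} \geq \frac{1}{10} \log \frac{1}{K \beta}.
\]
Hence $n L \log(M / 12) \geq \Lambda / 140$, and the claims follow from Theorem \ref{thm:quantum} and from Theorem \ref{thm:randomized} with $4 m$ probes per round.  For monotone maps, use the same argument with $L = 1$.
\end{proof}

\begin{cor}[Optimality]
\label{cor:optimal}
Let $K \geq 4$ and $\delta > 0$.  In (1) and (2), the implied constants depend only on $\delta$.
\begin{enumerate}
\item If $\max \{ \eps, 1 - \gamma \} \leq 2^{-10} K^{-1-\delta}$, then $\Rand(K, \gamma, \eps)$ and $\Quant(K, \gamma, \eps)$ are both $\Theta(K \log \frac{1}{\eps})$.
\item If $0 < 1 - \gamma \leq 2^{-10} K^{-1-\delta}$ and $\eps < \frac12$, then the randomized and quantum query complexities of finding a point within distance $\eps$ of the fixed point are both $\Theta(K \log \frac{1}{\eps (1 - \gamma)})$.
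\item If $\eps \leq 2^{-12}$, then $\Quant(K, 1, \eps) = \Omega \big( K \log(1 + \frac{1}{K \eps}) \big)$, with an absolute constant.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds are given by Theorem \ref{thm:CLY}.  If $\beta \leq K^{-1-\delta}$, then
\[
\log \frac{1}{K \beta} \geq \frac{\delta}{1 + \delta} \log \frac{1}{\beta},
\]
and so (1) follows from Theorem \ref{thm:main}.

For (2), suppose first that $2 \eps \leq 1 - \gamma$.  A point within distance $\eps$ of the fixed point is a $2 \eps$-fixed point, and $\log \frac{1}{\eps (1 - \gamma)} \leq 3 \log \frac{1}{2 \eps}$, so the claim follows from (1).  Otherwise, $\log \frac{1}{\eps (1 - \gamma)} \leq 3 \log \frac{1}{1 - \gamma}$.  In this case, repeat the proof of Theorem \ref{thm:main} with $\beta = 1 - \gamma$ and $L = 1$.  The fixed point of $f_{z}$ is $y_{z}$, and by Proposition \ref{prop:stage}(1) every point within distance $\eps < \frac12$ of it reveals $\ell(z)$.  This gives the lower bound $\Omega(K \log \frac{1}{1 - \gamma})$.

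Statement (3) is contained in Theorem \ref{thm:main} if $K \eps \leq 2^{-10}$.  Otherwise, apply that theorem to maps that use only $\lfloor 2^{-10} / \eps \rfloor \geq 4$ of the coordinates.  The resulting bound is $\Omega(1 / \eps)$, and $1 / \eps \geq K \log(1 + \frac{1}{K \eps})$.
\end{proof}

\section{Further Remarks}
\label{sec:remarks}

\subsection{The Range of Parameters}

Some restriction on $\eps$ is needed in \eqref{eq:main}.  Halpern's iteration finds an $\eps$-fixed point of a short self-map of the cube with $O(1/\eps)$ queries in every dimension; see \emph{e.g.}\ \cite{CC}.  By Corollary \ref{cor:optimal}(3), this is optimal, even among quantum algorithms, for $1/K \leq \eps \leq 2^{-12}$.  For short maps, the order of the complexity therefore remains undetermined only when $K \eps \to 0$ and $\eps = K^{-1-o(1)}$.  In that range it lies between $K \log \frac{1}{K \eps}$ and $\min \{ \frac{1}{\eps}, K \log K \}$.  We have not determined the complexity of strict contractions for which $1 - \gamma$ is $K^{-1-o(1)}$ or larger, nor the leading constants in any range.

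\subsection{Explicitly Given Games}

The maps $F_{z}$ are built from maxima and minima of translated coordinates and constants, as are the operators of deterministic games.  However, their descriptions have length exponential in $K$.  Theorem \ref{thm:main} therefore constrains methods that use a game only through evaluations of its operator.  It does not bound the running time of algorithms for games that have short explicit descriptions.

\end{document}
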